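\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}

\begin{document}

\title[Exponential closure on the algebraic numbers]
{An elementary construction of a pseudoexponential-like structure on
the algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mantova states that the algebraic numbers carry a
surjective exponential function with cyclic kernel whose graph is
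Zariski-dense in every absolutely free variety. His proof cuts the
variety down to a curve and then applies Masser's quantitative
specialisation theorem.

We give a short proof that needs neither step. The arithmetic is done
at a single prime $p$, where the logarithm makes the problem linear,
and it comes down to the fact that a finite-dimensional vector space
over a finite field is a finite set.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Zilber}, Zilber proposed an axiomatic description of the
complex exponential field. Two axioms carry most of its content. The
Schanuel Property limits the algebraic relations between numbers and
their exponentials, while the Strong Exponential-algebraic Closure
provides generic solutions for the systems of equations that are
compatible with this limitation.

Answering a question of Kirby, Mantova \cite{Mantova} showed that a
closure property of this kind can hold in a field with no
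transcendental elements at all.

\begin{thm}[Mantova]\label{thm:main}
For every $\omega\in\oQ^{*}$ there is a map $E:\oQ\to\oQ^{*}$ with the
following properties:
\begin{enumerate}
\item $E$ is a homomorphism from $(\oQ,+)$ to $(\oQ^{*},\cdot)$;
\item its kernel is $\omega\Z$;
\item its image is $\oQ^{*}$;
\item every absolutely free variety
$V\subset\oQ^{n}\times(\oQ^{*})^{n}$ contains a Zariski-dense set of
points $(\alpha_{1},\dots,\alpha_{n},E(\alpha_{1}),\dots,E(\alpha_{n}))$.
\end{enumerate}
\end{thm}

The map is built by induction. The difficulty is to keep the kernel from
growing, and for this one needs algebraic points of $V$ whose additive
coordinates are linearly independent, and whose multiplicative
coordinates are multiplicatively independent, over the numbers already
used. In \cite{Mantova} they are found by an induction on $\dim V$,
using divisors and Bertini's theorem, followed on curves by a degree
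argument for the additive coordinates and by Masser's estimates for
points of bounded height \cite{Masser} for the multiplicative ones. The
other classical source of independent specialisations is N\'eron's
method, which rests on Hilbert's irreducibility theorem (see
\cite[Chapter 11]{Serre}).

The proof below uses none of these tools, and it treats both kinds of
coordinates, in any dimension, by one argument. Near a smooth point of
$V$, the additive coordinates and the logarithms of the multiplicative
ones are $p$-adic power series. The relations to be avoided then lie in
a finite-dimensional space of series, so after normalisation they have
only \emph{finitely many} reductions to characteristic $p$, and one
point avoids them all. Apart from basic facts on varieties and $p$-adic
fields, we quote only the implicit function theorem.

Linearising by the $p$-adic logarithm is an idea of Skolem and Chabauty.
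The closest precedent for our argument is the work of Maulik and Poonen
\cite{MP}, who find good specialisations of N\'eron--Severi groups by
showing that linearly independent $p$-adic power series take linearly
independent values. Proposition~\ref{prop:series} is a weak form of
their result \cite[\S5]{MP}, and we prove it directly. Our contribution
is to observe that it can replace all of the arithmetic in
\cite{Mantova}.

Section~\ref{sec:cons} contains the induction, which is that of
\cite{Mantova} (see also \cite{Kirby}), except that we run through open
subsets in order to obtain density at once. The points it requires are
produced in Section~\ref{sec:points}.

\section{The construction}\label{sec:cons}

\subsection{Free varieties and partial exponentials}

Given $m\in\Z^{n}$ and $n$-tuples $z$ and $w$, we write
$m\cdot z=\sum_{i}m_{i}z_{i}$ and $w^{m}=\prod_{i}w_{i}^{m_{i}}$.

\begin{defn}
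Let $V\subset\oQ^{n}\times(\oQ^{*})^{n}$, with $n\geq1$, be an
irreducible variety with coordinate functions
$z_{1},\dots,z_{n},w_{1},\dots,w_{n}$. We call $V$ \emph{absolutely
free} if for every non-zero $m\in\Z^{n}$ neither $m\cdot z$ nor $w^{m}$
is constant on $V$.
\end{defn}

In this section we regard $\oQ$ as a subfield of $\C$. Fix
$\omega\in\oQ^{*}$ and put $E_{0}(r\omega):=\exp(2\pi ir)$ for $r\in\Q$.

\begin{defn}
A \emph{partial exponential} is a homomorphism $F:D\to\oQ^{*}$, defined
on a finite-dimensional $\Q$-subspace $D$ of $\oQ$, which extends
$E_{0}$ and has kernel $\omega\Z$. A point
$(\alpha,\beta)\in\oQ^{n}\times(\oQ^{*})^{n}$ is \emph{independent
over $F$} if $m\cdot\alpha\notin D$ and $\beta^{m}\notin F(D)$ for every
non-zero $m\in\Z^{n}$.
\end{defn}

An independent point can be \emph{adjoined} to $F$: choose complex
logarithms $\lambda_{i}$ of the $\beta_{i}$ and set
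\[
F'\Bigl(x+\sum_{i}r_{i}\alpha_{i}\Bigr):=
F(x)\exp\Bigl(\sum_{i}r_{i}\lambda_{i}\Bigr)
\qquad(x\in D,\ r\in\Q^{n}).
\]
This is well defined by the condition on $\alpha$, it takes algebraic
values, and it sends $\alpha_{i}$ to $\beta_{i}$. If the right-hand side
is $1$ and $N$ is a common denominator of the $r_{i}$, then
$\beta^{Nr}=F(-Nx)$, whence $r=0$ and $x\in\omega\Z$. So $F'$ is a
partial exponential extending $F$.

\subsection{The induction}

We take Proposition~\ref{prop:points} for granted here; its proof does
not depend on this section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F:D\to\oQ^{*}$ be a partial exponential, let $U$ be a non-empty
Zariski-open subset of an absolutely free variety, and let
$c\in\oQ^{*}$. We can extend $F$ so as to meet any one of the following
requirements.
\begin{enumerate}
\item[(a)] \emph{$U$ contains a point of the graph.} Let $k$ be a number
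field containing a basis of $D$ and the values of $F$ on that basis.
Then $D\subset k$, and every element of $F(D)$ has a positive power in
$k$. Hence the point of $U$ given by Proposition~\ref{prop:points} is
independent over $F$, and we adjoin it.
\item[(b)] \emph{$c$ is in the domain.} The argument in (a), applied to
$U=\oQ\times\oQ^{*}$, gives a pair $(a,b)$ independent over $F$. If
$c\notin D$, then $(c,b)$ is also independent, and we adjoin it.
\item[(c)] \emph{$c$ is in the image.} The group $F(D)$ is divisible and
contains all roots of unity, so it contains every root of each of its
elements. Therefore, if $c\notin F(D)$, the pair $(a,c)$ is independent,
and we adjoin it.
\end{enumerate}
There are countably many sets $U$ and numbers $c$, hence countably many
requirements. Meeting them one at a time gives a chain
$E_{0}\subset E_{1}\subset\cdots$ of partial exponentials. Its union $E$
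is a homomorphism with kernel $\omega\Z$. It is defined on all of $\oQ$
by (b), it is surjective by (c), and it has property (4) by (a).
\end{proof}

\subsubsection*{Independent solutions}

The refinement called Free Exponential-algebraic Closure in
\cite{Mantova} holds as well. An absolutely free variety has infinitely
many open subsets, so it is visited at arbitrarily late stages. Thus the
tuple $\alpha$ in (4) can be taken $\Q$-linearly independent over any
prescribed finite subset of $\oQ$.

\section{Independent points}\label{sec:points}

Fix any prime $p$ and an embedding $\oQ\subset\oQ_{p}$, and let
$|\cdot|$ be the absolute value with $|p|=1/p$. For a finite extension
$K$ of $\Q_{p}$, let $K\langle t\rangle$ be the ring of power series
over $K$ in $t=(t_{1},\dots,t_{d})$ whose coefficients tend to $0$. It
is complete for the norm $\|f\|$ given by the largest absolute value of
a coefficient of $f$. If $\tau$ is a $d$-tuple of algebraic integers,
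then $f\mapsto f(\tau)$ is a $K$-algebra homomorphism
$K\langle t\rangle\to K(\tau)$, and $|f(\tau)|\leq\|f\|$.

We begin with the linear problem.

\begin{prop}\label{prop:series}
Let $W$ be a finite-dimensional $K$-subspace of $K\langle t\rangle$.
There is a $d$-tuple $\tau$ of algebraic integers such that
$f(\tau)\neq0$ for every non-zero $f\in W$.
\end{prop}

\begin{proof}
Let $\F$ be the residue field of $K$, which is finite. Every $f\in W$
with $\|f\|\leq1$ reduces to a polynomial $\tilde{f}\in\F[t]$, and these
polynomials form an $\F$-vector space $\widetilde{W}$. A non-trivial
$K$-linear relation between such series, once divided by a coefficient
of largest absolute value, reduces to a non-trivial $\F$-linear
relation. Hence $\dim_{\F}\widetilde{W}\leq\dim_{K}W$, and
$\widetilde{W}$ is a finite set.

Since $\overline{\F}$ is infinite, the product of the non-zero elements
of $\widetilde{W}$ is non-zero at some
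$\tilde{\tau}\in\overline{\F}^{d}$. Lift $\tilde{\tau}$ to a tuple
$\tau$ whose entries are roots of unity or zero. Any non-zero $f\in W$
can be scaled to have norm $1$, and then $f(\tau)$ reduces to
$\tilde{f}(\tilde{\tau})\neq0$.
\end{proof}

To pass from varieties to power series, recall the local description of
an irreducible variety $V$ of dimension $d$ at a smooth point $Q$, both
defined over a number field $k$. Among the coordinate functions,
translated so as to vanish at $Q$, there are local parameters
$x=(x_{1},\dots,x_{d})$. The map $x$ has finite fibres on a Zariski
neighbourhood of $Q$, and Taylor expansion at $Q$ embeds the coordinate
ring $k[V]$ into $k[[x]]$. By the implicit function theorem over a
complete field \cite[\S2.1]{Igusa}, the expansion $\sum a_{\nu}x^{\nu}$
of each element of $k[V]$ converges $p$-adically near the origin. That
is, there is a $C>0$ such that
\begin{equation}\label{eq:conv}
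|a_{\nu}|\leq C^{\nu_{1}+\dots+\nu_{d}}\qquad\text{for all }\nu\neq0.
\end{equation}

\begin{prop}\label{prop:points}
Let $U$ be a non-empty Zariski-open subset of an absolutely free variety
$V\subset\oQ^{n}\times(\oQ^{*})^{n}$, and let $k$ be a number field.
There is a point $(\alpha,\beta)\in U$ such that $m\cdot\alpha\notin k$
and $\beta^{m}\notin k$ for every non-zero $m\in\Z^{n}$.
\end{prop}

\begin{proof}
Choose a smooth point $Q\in U$ and local parameters $x$ at $Q$ as above.
Shrinking $U$, we may suppose that $x$ has finite fibres on $U$, and
that $U=V\cap\{g\neq0\}$ for a polynomial $g$ with $g(Q)=1$. Enlarging
$k$ only strengthens the conclusion, so we may suppose that $V$, $Q$ and
$g$ are defined over $k$. Let $K:=k\Q_{p}$ and $u_{i}:=w_{i}/w_{i}(Q)$.

Take a $C$ for which \eqref{eq:conv} holds for all the functions
$z_{i}$, $u_{i}^{\pm1}$ and $g$, and substitute $x=p^{s}t$, where
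$s\in\N$ and $p^{s}>C$. As these functions generate $k[V]$, we obtain an
embedding
\[
k[V]\subset K\langle t\rangle,\qquad\text{with}\quad
\|g-1\|<1\quad\text{and}\quad\|u_{i}-1\|<1.
\]
In particular, the formal logarithms
$\log u_{i}=-\sum_{j\geq1}(1-u_{i})^{j}/j$ converge in
$K\langle t\rangle$. Let $\tau$ be given by
Proposition~\ref{prop:series} for the $K$-span $W$ of
\[
1,\quad z_{1},\dots,z_{n},\quad\log u_{1},\dots,\log u_{n}.
\]

Evaluation at $\tau$ is a $k$-algebra homomorphism $k[V]\to\oQ_{p}$, in
other words a point $P=(\alpha,\beta)\in V(\oQ_{p})$. We have
$g(P)\neq0$, because $|g(P)-1|<1$, and $x(P)=p^{s}\tau\in\oQ^{d}$. So
$P$ belongs to a fibre of $x|_{U}$ which is finite and defined over
$\oQ$. Therefore $P$ is an algebraic point of $U$.

Let $m\in\Z^{n}$. If $c:=m\cdot\alpha$ lies in $k$, then $m\cdot z-c$ is
an element of $W$ that vanishes at $\tau$, so it is zero. Thus
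$m\cdot z$ is constant on $V$, and $m=0$.

If $\beta^{m}$ lies in $k$, then so does $c:=u^{m}(P)$. Since $|c-1|<1$
and $K$ is complete, $\log c\in K$. Evaluation at $\tau$ is continuous,
so it commutes with $\log$, and
\[
\log(u^{m})-\log c=\sum_{i}m_{i}\log u_{i}-\log c
\]
is an element of $W$ that vanishes at $\tau$. Hence the series
$\log(u^{m})$ is constant. Its constant term is $0$, and formal
exponentiation gives $u^{m}=1$. Thus $w^{m}$ is constant on $V$, and
again $m=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
It is stated at the end of \cite{Mantova} that further Diophantine
techniques extend the construction to other algebraically closed fields
of characteristic $0$. For a countable such field $\Omega$, which we may
regard as a subfield of $\C$, the present proof needs no further tools.
Replace number fields by finitely generated subfields $k$ of $\Omega$.
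As $\Q_{p}$ has infinite transcendence degree, the algebraic closure
$\overline{k}\subset\Omega$ embeds into $\oQ_{p}$, and $K=k\Q_{p}$ is
still finite over $\Q_{p}$. The point $P$ found above then has
coordinates in $\overline{k}$, and the rest is unchanged.
\end{rem}

\end{document}
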